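\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\eps}{\epsilon}
\newcommand{\wL}{\widetilde L}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\diver}{div}
\newtheorem{remark}{Remark}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\numberwithin{equation}{section}
\title{Mean field type control with congestion:\\ the limit of many agents, noise and sphere packing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the optimal control of $N$ agents whose cost of motion grows with the number of agents within distance of order $\eps$, as $N\to\infty$ and $\eps\to0$ together. All adapted controls are allowed, and the Hamiltonian is singular at zero density. If the viscosity is large compared with $\eps$, the optimal cost converges to that of the local model of Achdou and Lauri\`ere if and only if $N\eps^d\to\infty$, and nearly optimal crowds then converge to its solution. If the viscosity is small compared with $\eps$, in particular for deterministic agents, that model is not the limit: the density in the Hamiltonian must be divided by $2^d\Delta_d$, where $\Delta_d$ is the optimal sphere packing density. In both regimes we also identify the limit when $N\eps^d$ has a finite positive limit.
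\end{abstract}

\section{Introduction}
Mean field games, introduced by J-M. Lasry and P-L. Lions \cite{LL}, describe the equilibria of many small competing agents. Mean field type control \cite{BFY,CDL} is their cooperative counterpart. It is usually derived by giving all the agents the same feedback, letting their number $N$ tend to infinity, and only then optimizing. A planner who controls $N$ agents optimizes first, and may let each velocity depend on all the positions. Whether the two procedures agree is the convergence problem of the theory. They do when the costs are continuous in the distribution of the agents for a Wasserstein distance, see \cite{Lacker,FLOS}, and sharp rates are now available, see \cite{DDJ,Munoz}.

The congestion models proposed by Lions \cite{PLL} lie outside this theory. Y. Achdou and M. Lauri\`ere \cite{AL1} proved that the control version has a unique weak solution; see \cite{AL2} for numerical methods in the deterministic case and \cite{AP} for the game. The cost depends on the pointwise value of the density, which finitely many agents can only estimate by counting their neighbors at a small scale $\eps$. Two difficulties follow. Motion is almost free where the density is low, so the cost does not directly bound the entropy of the system with respect to free Brownian motions. Moreover, the planner may lower the counts by arranging the agents at scale $\eps$, without changing the macroscopic density.

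The closest earlier work is by A. Aurell and B. Djehiche \cite{AD}, on crowd aversion with a personal space of fixed radius. They let $N\to\infty$ for common feedbacks, and recover a local cost formally by shrinking the radius afterwards. For games, limits in which the range shrinks with $N$, in the spirit of \cite{Oel}, are studied in \cite{Card,FGL,Djete}. In dimension one, \cite{CC,DPR} obtain local problems from deterministic particles by using the gaps between consecutive particles. To our knowledge, the convergence problem for the model of \cite{AL1} was open.

\bigskip

In this paper, we solve it in every dimension, with no condition on the speed at which $\eps\to0$ other than the necessary one. The answer depends on the ratio of the viscosity to $\eps$. When this ratio is large, the model of \cite{AL1} is the limit exactly when $N\eps^d\to\infty$. When it is small, the planner does strictly better than the model predicts, by moving the agents in groups placed on a densest sphere packing. We compute the limit in this case too, so that the two procedures above are seen to disagree by an explicit factor. The main results are Theorems \ref{th:main} and \ref{th:valid}. No regularity or positivity of the optimal density is used.

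Several ideas are borrowed. Local equilibrium is the basic notion of hydrodynamic limits \cite{KL}, although we obtain it by a coupling and not by entropy. A. S\"ut\H{o} \cite{Suto} proved that the ground states of penetrable spheres are clusters on a closest packing, and the packing constant also appears in the static transport problem of \cite{BB}. We use the Caro--Wei inequality of graph theory \cite{AS}, and a standard lamination of divergence free fields, see \cite{FM}.

\subsection{Model and assumptions}
The system studied in \cite{AL1} is
\begin{equation}\label{eq:pde}
\begin{aligned}
&\partial_tu+\nu\Delta u+H(x,m,Du)+mH_m(x,m,Du)=0,&& u(T)=u_T,\\
&\partial_tm-\nu\Delta m+\diver\big(mH_p(x,m,Du)\big)=0,&& m(0)=m_0,
\end{aligned}
\end{equation}
in $\T_T=[0,T]\times\T^d$, with $\T^d=\R^d/\mathbb Z^d$. We compare it with $N$ agents in $\T^d$ which obey
\begin{equation}\label{eq:sde}
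dX^i_t=\xi^i_t\,dt+\sqrt{2\nu_N}\,dW^i_t .
\end{equation}
Agent $i$, who counts itself, perceives the density
\begin{equation}\label{eq:rho}
\rho^i_t=\frac1{\lambda_N}\sum_{j=1}^N\eta\Big(\frac{X^i_t-X^j_t}{\eps}\Big),\qquad \lambda_N=N\eps^d,\quad \eps=\eps_N,
\end{equation}
and pays the running cost $L(X^i_t,\rho^i_t,\xi^i_t)$.

\paragraph{Assumptions}
\begin{description}
\item[H1] For some $\beta>1$ and $0\le\alpha<1$,
\[
H(x,\rho,p)=-\frac{|p|^\beta}{\rho^\alpha}+\ell(x,\rho),\qquad L(x,\rho,\xi)=c_\beta\,\rho^{a}|\xi|^{r}+\ell(x,\rho),
\]
where $r=\beta/(\beta-1)$, $a=\alpha(r-1)$ and $c_\beta=(\beta-1)\beta^{-r}$. Thus $H=\inf_\xi(\xi\cdot p+L)$.
\item[H2] The function $\ell:\T^d\times\R_+\to\R_+$ is continuous, $\rho\mapsto\rho\,\ell(x,\rho)$ is strictly convex, and for some $q>1$ and $C>0$,
\[
C^{-1}\rho^{q-1}-C\le\ell(x,\rho)\le C\rho^{q-1}+C,\qquad |\ell(x,\rho)-\ell(y,\rho)|\le C(1+\rho^{q-1})|x-y|.
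\]
\item[H3] $m_0$ is a smooth positive probability density and $u_T$ is continuous.
\item[H4] The kernel $\eta\ge0$ is a bounded nonincreasing function of $|y|$, with compact support and $\int_{\R^d}\eta=1$. As $N\to\infty$, $\eps\to0$, $\nu_N\to\nu\in[0,\infty)$ and $\lambda_N\to\lambda\in(0,\infty]$.
\item[H5] One of the following holds.
\begin{description}
\item[(I)] (strong noise) $\nu_N/\eps\to\infty$. This includes any fixed $\nu_N=\nu>0$.
\item[(II)] (weak noise) $\nu_N/\eps\to0$, and $\eta$ is the indicator function of the open ball $B$ of unit volume centered at $0$. This includes $\nu_N=0$.
\end{description}
\end{description}

\begin{remark}\label{rem:AL}
In \cite{AL1}, $m_0$ is only $\cC^1$. On the other hand, it is assumed there that $\nu>0$, $q/(q-1)\le\beta\le2$, $u_T\in\cC^2$, and that $\ell$ is $\cC^1$ in $\rho>0$, with $\rho\,\partial_\rho\ell$ satisfying the same two-sided bound as $\ell$. We need these conditions only to identify our limit with the weak solution of \eqref{eq:pde}.
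\end{remark}

\subsection{A heuristic description of the limit}
Near a point where the macroscopic density is $m>0$, let $\pi_m$ be the law of the density perceived by an agent chosen at random. Keeping a pattern of size $\eps$ against the noise requires velocities of order $\nu_N/\eps$. In regime (I) this is too expensive, and the agents should look like a Poisson process. In regime (II) it is free, and the agents should gather at points which are just out of range of each other.

Let $P(\Lambda)$ be the largest number of points in a cube of side $\Lambda$ whose pairwise differences lie outside $B$. Balls of half the radius of $B$ centered at such points form a packing, so
\begin{equation}\label{eq:kappa}
\kappa:=\lim_{\Lambda\to\infty}\Lambda^{-d}P(\Lambda)=2^d\Delta_d ,
\end{equation}
where $\Delta_d$ is the optimal sphere packing density of $\R^d$. The Minkowski--Hlawka bound gives $\kappa\ge2$, and $\kappa=2$, $2\pi/\sqrt3$, $4\sqrt2\,\pi/3$ for $d=1,2,3$, see \cite{CS,Hales}. We are led to the following definition of $\pi_m$:
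\begin{equation}\label{eq:table}
\renewcommand{\arraystretch}{1.7}
\begin{array}{c|c|c}
\pi_m&\lambda=\infty&\lambda<\infty\\ \hline
\text{(I)}&\delta_m&\text{the law of }R_m=\lambda^{-1}\big(\eta(0)+\sum_{y\in\Pi}\eta(y)\big)\\ \hline
\text{(II)}&\delta_{m/\kappa}&\dfrac{(1-\vartheta)\,n\,\delta_{n/\lambda}+\vartheta\,(n+1)\,\delta_{(n+1)/\lambda}}{n+\vartheta}
\end{array}
\end{equation}
Here $\Pi$ is a Poisson process of intensity $\lambda m$ in $\R^d$, and $\lambda m/\kappa=n+\vartheta$ with $n\in\N$, $0\le\vartheta<1$. We shall prove that the limit is the mean field type control problem with Hamiltonian
\[
\overline H(x,m,p)=\int H(x,\rho,p)\,\pi_m(d\rho).
\]
For example, let $m_0=1$, $u_T=0$ and $\ell=\rho$. The model of \cite{AL1} has the value $T$. The optimal cost of the $N$ agents tends to $T(1+\eta(0)/\lambda)$ in regime (I), and to $T/(2^d\Delta_d)$ in regime (II) with $\lambda=\infty$.

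\section{Two optimization problems}
The first problem is that of the planner. Take any filtered probability space carrying independent $(\cF_t)$-Brownian motions $W^i$ and independent $\cF_0$-measurable positions $X^i_0$ with density $m_0$. A control is a progressively measurable process $(\xi^1,\dots,\xi^N)$, integrable in time almost surely. We set
\begin{equation}\label{eq:VN}
C_N=\frac1N\sum_{i=1}^N\Big(\int_0^TL(X^i_t,\rho^i_t,\xi^i_t)\,dt+u_T(X^i_T)\Big),\qquad V_N=\inf\E\,C_N ,
\end{equation}
where the infimum is taken over all controls.

To state the second problem, write $\av g(m)=m\int g\,d\pi_m$ for $m>0$, and $\av g(0)=0$. Define
\[
M=\av{\rho^{-\alpha}},\qquad F(x,\cdot)=\av{\ell(x,\cdot)},
\]
and, for $m>0$,
\begin{equation}\label{eq:wL}
\wL(x,m,z)=\sup_p\big(m\overline H(x,m,p)-p\cdot z\big)=c_\beta\frac{|z|^r}{M(m)^{r-1}}+F(x,m).
\end{equation}
For $m=0$, we set $\wL=0$ if $z=0$ and $\wL=+\infty$ otherwise. Let $\cK$ be the set of pairs $(m,z)\in L^1(\T_T;\R_+\times\R^d)$ which satisfy
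\[
\partial_tm-\nu\Delta m+\diver z=0,\qquad m(0)=m_0
\]
in the sense of distributions. Since $z\in L^1$, the map $t\mapsto m(t)$ has a weakly continuous representative with values in the probability measures. The second problem is
\begin{equation}\label{eq:V}
V=\inf_{\cK}\cB,\qquad \cB(m,z)=\int_{\T_T}\wL(x,m,z)\,dxdt+\int_{\T^d}u_T\,dm(T).
\end{equation}
We write $V^{\rm loc}$ for the value of \eqref{eq:V} when $\pi_m=\delta_m$. This is the minimization problem of \cite{AL1}. Under the conditions of Remark \ref{rem:AL}, Theorems 5.1 and 5.2 of \cite{AL1} state that \eqref{eq:pde} has a unique weak solution $(u,m)$, and that $(m,mH_p(x,m,Du))$ is the minimizer.

Let $\cG$ be the set of functions $g$ on $(0,\infty)$ such that $f(\rho)=\rho g(\rho)$, extended by $f(0)=0$, is continuous, convex and of at most polynomial growth on $\R_+$. Such a $g$ is nondecreasing, and it is increasing if $f$ is strictly convex. The functions $-\rho^{-\alpha}$ and $\ell(x,\cdot)$ belong to $\cG$. In regime (II), \eqref{eq:table} gives
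\begin{equation}\label{eq:sharp}
\av g(m)=\kappa f^\sharp(m/\kappa),
\end{equation}
where $f^\sharp=f$ if $\lambda=\infty$, and $f^\sharp$ is the piecewise affine interpolant of $f$ on $\lambda^{-1}\N$ otherwise. We call regime (II) with $\lambda<\infty$ the \emph{piecewise affine case}.

We shall use the Mecke formula \cite{LP}: if $\Pi$ is a Poisson process with intensity measure $\gamma$, then $\E\sum_{y\in\Pi}\varphi(y,\Pi\setminus y)=\int\E\,\varphi(y,\Pi)\,\gamma(dy)$.

\begin{lemma}\label{lem:convex}
If $g\in\cG$, then $\av g$ is continuous and convex on $\R_+$. Outside the piecewise affine case, it is strictly convex if $f$ is. In regime (I) with $\lambda<\infty$, we have $\av g(m)\ge f(m)$, with strict inequality if $m>0$ and $f$ is strictly convex.
\end{lemma}
\begin{proof}
Only regime (I) with $\lambda<\infty$ needs a proof. Write $R=R_m=b_0+\sum_{i\ge1}b_i$, where $b_0=\eta(0)/\lambda$ and the $b_i\in(0,b_0]$ are the nonzero terms $\eta(y)/\lambda$, $y\in\Pi$. For $i\ne j$, both at least $1$, set
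\[
d_i=g(R)-g(R-b_i)\ge0,\qquad d_{ij}=g(R)-g(R-b_i)-g(R-b_j)+g(R-b_i-b_j).
\]
The function $G(m)=\E g(R_m)$ is smooth on $\R_+$. Differentiating the Poisson series and using the Mecke formula gives $mG'=\E\sum_id_i$ and $m^2G''=\E\sum_{i\ne j}d_{ij}$. Hence
\[
m\av g''(m)=\E\Big[2\sum_id_i+\sum_{i\ne j}d_{ij}\Big].
\]
By the convexity of $f$,
\[
(R-b_i-b_j)d_{ij}+b_jd_i+b_id_j=f(R)-f(R-b_i)-f(R-b_j)+f(R-b_i-b_j)\ge0 .
\]
Since $b_j\le b_0$, we have $R-b_i-b_j\ge\sum_{k\ge1,\,k\ne i}b_k$. Therefore
\[
\sum_{i\ne j}d_{ij}\ge-2\sum_id_i\sum_{j\ne i}\frac{b_j}{R-b_i-b_j}\ge-2\sum_id_i ,
\]
and $\av g''\ge0$. If $f$ is strictly convex, the bracket is positive on the event that there is exactly one term $b_i$, so $\av g''>0$ on $(0,\infty)$.

Finally, $S=R-b_0$ has mean $m$ and is not constant. By the Jensen inequality and the Mecke formula,
\[
f(m)\le\E f(S)=m\int\eta(y)\,\E\,g\big(S+\eta(y)/\lambda\big)\,dy\le m\,\E g(R),
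\]
and the first inequality is strict if $f$ is strictly convex.
\end{proof}

Thus $M$ is concave and $\wL$ is convex in $(m,z)$. Outside the piecewise affine case, \eqref{eq:V} has at most one minimizer: the strict convexity of $F$ determines $m$, and that of $|z|^r$ then determines $z$.

\begin{lemma}\label{lem:smooth}
$V$ is finite, and it is the infimum of $\cB$ over the pairs $(m,z)\in\cK$ which are smooth and satisfy $m>0$ on $\T_T$.
\end{lemma}
\begin{proof}
The stationary pair $(m_0,\nu Dm_0)$ belongs to $\cK$ and has finite cost. Take $(m,z)\in\cK$ with finite cost and extend it by this pair for $t<0$. Delay it by a time $\delta$, and mollify it in $(t,x)$ at a scale $\sigma<\delta$. The result $(m',z')$ is a smooth solution of the equation on $\T_T$, and its initial value is a mollification $m_0^\sigma$ of $m_0$. By (H2),
\[
\wL(x,m,z)\le(1+C|x-y|)\,\wL(y,m,z)+C|x-y|\,m .
\]
The Jensen inequality and the weak continuity of $m(t)$ then give
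\[
\limsup_{\delta\to0}\ \limsup_{\sigma\to0}\ \cB(m',z')\le\cB(m,z).
\]
Fix $s\in(0,1)$ and set $\hat m=m_0^\sigma+(m_0-m_0^\sigma)/s$, which tends to $m_0$ in $\cC^1$ as $\sigma\to0$. For small $\sigma$, the pair $(1-s)(m',z')+s(\hat m,\nu D\hat m)$ is smooth, has a positive density and belongs to $\cK$. Its cost is at most $(1-s)\cB(m',z')+Cs$. Let $\sigma$, $\delta$ and $s$ tend to $0$ in this order.
\end{proof}

\section{A priori estimates for controls with bounded cost}
Choose $c_0,r_0>0$ such that $\eta(y)\ge c_0$ for $|y|\le2r_0$. Let $\zeta$ be any kernel with $0\le\zeta\le\eta$ and $\zeta(y)\ge c_0$ for $|y|\le r_0$. For a finite family $\omega=(x_i)$ in $\T^d$, of any size and with repetitions allowed, set
\[
\rho_i=\frac1{\lambda_N}\Big(\eta(0)+\sum_{j\ne i}\zeta\Big(\frac{x_i-x_j}\eps\Big)\Big).
\]

\begin{lemma}\label{lem:count}
For every cube $Q$ of side $h\in[\eps,1]$,
\begin{equation}\label{eq:count}
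\frac1N\sum_{x_i\in Q}\frac1{\rho_i}\le Ch^d ,
\end{equation}
where $C$ depends only on $d$, $c_0$ and $r_0$. If $\zeta=\eta=1_B$, the left side is at most $\eps^dP(h/\eps)$.
\end{lemma}
\begin{proof}
Split $Q$ into at most $C(h/\eps)^d$ cubes of diameter less than $r_0\eps$. If one of them contains $k$ points, these points satisfy $\rho_i\ge c_0k/\lambda_N$. So each small cube contributes at most $\eps^d/c_0$.

If $\zeta=\eta=1_B$, then $1/(N\rho_i)=\eps^d/n_i$, where $n_i$ is the number of points in $x_i+\eps B$. We use the classical proof of the Caro--Wei inequality. Order the points of $Q$ at random, and keep those which precede all their neighbors in $Q$. No two kept points are neighbors, so there are at most $P(h/\eps)$ of them. On the other hand, $x_i$ is kept with probability at least $1/n_i$.
\end{proof}

In the rest of this section, we consider a sequence of controls with $\sup_N\E C_N<\infty$. Let $r_1=r/(1+a)$, which is larger than $1$ because $\alpha<1$. Distinguishing whether $|\xi|^{r_1}\le1/\rho$ or not, we see that $|\xi|^{r_1}\le\rho^{-1}+\rho^a|\xi|^r$. With \eqref{eq:count} and (H2), this gives
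\begin{equation}\label{eq:apriori}
\E\int_0^T\frac1N\sum_i\Big(\frac1{\rho^i_t}+(\rho^i_t)^{q-1}+|\xi^i_t|^{r_1}\Big)dt\le C .
\end{equation}
So the mean speed is bounded, although the cost degenerates at low density.

We call \emph{test function} a nondecreasing $\cC^1$ function $g$ on $(0,\infty)$ which is constant near $0$ and near $\infty$. Fix such a $g$ and a continuous $\psi\ge0$ on $\T_T$, and set
\[
\Phi^\zeta_t(\omega)=\sum_i\psi(t,x_i)\,g(\rho_i).
\]

\begin{lemma}\label{lem:lip}
Adding or removing one point changes $\Phi^\zeta_t(\omega)$ by at most a constant which is independent of $N$, $t$, $\zeta$ and $\omega$.
\end{lemma}
\begin{proof}
The term of the added point is bounded. The other terms change only if $x_i$ lies in a cube of side $C\eps$ around it. Since $\rho g'(\rho)$ is bounded, each of them changes by at most $C/(\lambda_N\rho_i)$. By \eqref{eq:count}, the sum of these changes is at most $CN\eps^d/\lambda_N=C$.
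\end{proof}

Assume now that (I) holds. We can choose $\tau=\tau_N$ and $h=h_N$, with $1/h\in\N$, such that
\begin{equation}\label{eq:scales}
\tau/\eps\to0,\qquad \eps/h\to0,\qquad h^2/(\nu_N\tau)\to0 .
\end{equation}
For instance, take $\tau=\eps(\eps/\nu_N)^{1/4}$ and $h\sim\eps(\nu_N/\eps)^{1/4}$. Note that $h\to0$ and $Nh^d\to\infty$. We switch off the control during the last $\tau$ units of time, by setting
\[
Y^i_t=X^i_{t-\tau}+\sqrt{2\nu_N}\,(W^i_t-W^i_{t-\tau})\quad(t\ge\tau),\qquad Y^i_t=X^i_t\quad(t<\tau).
\]
By \eqref{eq:apriori},
\begin{equation}\label{eq:XY}
\E\int_0^T\frac1N\sum_i|X^i_t-Y^i_t|\,dt\le C\tau .
\end{equation}
Partition $\T^d$ into cubes $Q$ of side $h$. Let $N_Q$ be the number of points $Y^j_t$ in $Q$, and set $\mu^i_t=N_Q/(Nh^d)$ if $Y^i_t\in Q$. The function $\bar g(\mu)=\int g\,d\pi_\mu$ extends continuously to $[0,\infty]$, with $\bar g(\infty)=\sup g$.

\begin{lemma}[local equilibrium]\label{lem:loceq}
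In regime (I),
\[
\lim_{N\to\infty}\E\int_0^T\Big(\frac1N\sum_i\psi(t,Y^i_t)\,\bar g(\mu^i_t)-\frac1N\sum_i\psi(t,X^i_t)\,g(\rho^i_t)\Big)^+dt=0 .
\]
\end{lemma}
\begin{proof}
The times $t<\tau$ contribute $O(\tau)$. Below, $t\ge\tau$ and the terms $o(N)$ are uniform in $t$.

\paragraph{Step 1} Let $\theta=\sqrt{\tau/\eps}$ and $\zeta(y)=\eta(|y|+2\theta)$, where $\eta$ also denotes the radial profile. Call $i$ bad if $|X^i_t-Y^i_t|>\theta\eps$. By \eqref{eq:XY}, the number $N_{\rm bad}$ of bad indices satisfies $\E\int N_{\rm bad}\,dt\le C\theta N$. If neither $i$ nor $j$ is bad, then
\[
\eta\big((X^i_t-X^j_t)/\eps\big)\ge\zeta\big((Y^i_t-Y^j_t)/\eps\big).
\]
Remove the bad points from both families by Lemma \ref{lem:lip}. Since $g$ is nondecreasing and $\psi$ is uniformly continuous, we obtain
\[
\Phi^\eta_t(X_t)\ge\Phi^\zeta_t(Y_t)-CN_{\rm bad}-o(N).
\]

\paragraph{Step 2} Given $\cF_{t-\tau}$, the $Y^i_t$ are independent, with periodized Gaussian densities $p_i$ such that $\|Dp_i\|_{L^1}\le C(\nu_N\tau)^{-1/2}$. By the Poincar\'e inequality, replacing $p_i$ by its average on each cube changes it by at most $Ch(\nu_N\tau)^{-1/2}=o(1)$ in $L^1$. We use a maximal coupling within each cube, independently for each $i$, on an extension of the probability space. This gives points $Z^i$, in the same cubes as the $Y^i_t$, with $\PP(Z^i\ne Y^i_t)=o(1)$. Given the cubes which contain them, the $Z^i$ are independent and uniform in these cubes. By Lemma \ref{lem:lip},
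\[
\E\,|\Phi^\zeta_t(Y_t)-\Phi^\zeta_t(Z)|=o(N).
\]

\paragraph{Step 3} Condition on the cubes of the $Z^i$. Moving one point changes $\Phi^\zeta_t(Z)$ by a bounded amount, so its variance is at most $CN$ by the Efron--Stein inequality. To compute its mean, replace the $N_Q$ points of each cube by a Poisson number, with mean $N_Q$, of uniform points. By Lemma \ref{lem:lip}, the mean changes by at most
\[
C\sum_Q\sqrt{N_Q}\le C\sqrt{Nh^{-d}}=o(N).
\]
We now have a Poisson process with constant intensity on each cube. The points within distance $C\eps$ of the boundary of their cube make up a fraction $O(\eps/h)$ of the intensity. By the Mecke formula, the mean is therefore
\[
\sum_i\psi(t,Y^i_t)\,\bar g_N(\mu^i_t)+o(N),\qquad \bar g_N(\mu)=\E\,g\Big(\lambda_N^{-1}\Big(\eta(0)+\sum_{y\in\Pi}\zeta(y)\Big)\Big),
\]
where $\Pi$ has intensity $\lambda_N\mu$ in $\R^d$. Since $\zeta\to\eta$ in $L^1$, Laplace transforms show that $\bar g_N\to\bar g$ pointwise, whether $\lambda$ is finite or not. The functions $\bar g_N$ are nondecreasing and bounded by $\bar g(\infty)$, and $\bar g$ is continuous on $[0,\infty]$. Hence the convergence is uniform. The three steps together prove the lemma.
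\end{proof}

\section{A lower bound}
Consider controls with $\sup_N\E C_N<\infty$ and events $A_N$ with $\inf_N\PP(A_N)>0$, where $N$ may run through a subsequence. The events will be used to prove convergence in probability. On $\T_T\times(0,\infty)\times\R^d$, define the measures
\[
\Gamma_N=\E\Big[\frac1N\sum_i\int_0^T\delta_{(t,X^i_t,\rho^i_t,\xi^i_t)}\,dt\ \Big|\ A_N\Big].
\]

\begin{proposition}\label{prop:lower}
Along a subsequence, $\Gamma_N$ converges narrowly to a measure
\[
\Gamma=m(t,x)\,dt\,dx\ \Gamma_{t,x}(d\rho,d\xi),
\]
where the $\Gamma_{t,x}$ are probability measures. With $z=m\int\xi\,d\Gamma_{t,x}$, we have $(m,z)\in\cK$ and, along this subsequence,
\begin{equation}\label{eq:lower}
\liminf\E[C_N\,|\,A_N]\ge\cB(m,z).
\end{equation}
If equality holds and we are not in the piecewise affine case, then the law of $\rho$ under $\Gamma_{t,x}$ is $\pi_{m(t,x)}$ almost everywhere in $\{m>0\}$.
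\end{proposition}
\begin{proof}
\textbf{Step 1.} By \eqref{eq:apriori}, the $\Gamma_N$ are tight and $\xi$ is uniformly integrable. Let $\Gamma$ be a limit. By \eqref{eq:count}, the $(t,x)$-marginal of $\rho^{-1}\Gamma$ has a bounded density. Hence that of $\Gamma$ has a density $m$.

For a smooth $\phi$, apply the It\^o formula to $\frac1N\sum_i\phi(t,X^i_t)$. The martingale term and the fluctuation of the initial term have variance $O(1/N)$, so their conditional means given $A_N$ tend to $0$. In the limit, we find that $(m,z)\in\cK$ and that $\E[\frac1N\sum_i\delta_{X^i_T}|A_N]\to m(T)$. Since $L$ is continuous and nonnegative,
\begin{equation}\label{eq:lsc}
\liminf\E[C_N\,|\,A_N]\ge\int L\,d\Gamma+\int u_T\,dm(T).
\end{equation}

\paragraph{Step 2} We claim that almost everywhere in $\{m>0\}$,
\begin{equation}\label{eq:claim}
m\int g(\rho)\,d\Gamma_{t,x}\ge\av g(m)\qquad\text{for }g=-\rho^{-\alpha}\text{ and for }g=\ell(x,\cdot).
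\end{equation}
We use the following fact in both regimes. Let $\gamma$ be a probability measure on $(0,\infty)$, and let $\varphi$ be convex on $\R_+$ with $\varphi(0)=0$. Then
\begin{equation}\label{eq:jensen}
m\int\frac{\gamma(ds)}s\le k\quad\Longrightarrow\quad m\int\frac{\varphi(s)}s\,\gamma(ds)\ge k\,\varphi(m/k).
\end{equation}
This is the Jensen inequality for the measure $m\gamma(ds)/(ks)$, completed to a probability measure by an atom at $0$. If $\varphi$ is strictly convex, equality forces $\gamma=\delta_{m/k}$.

\emph{Regime (II).} By Lemma \ref{lem:count} and \eqref{eq:kappa}, $\rho^{-1}\Gamma$ gives mass at most $\kappa|I||Q|$ to $\{(t,x)\in I\times Q\}$, for every open interval $I$ and open cube $Q$. Hence $m\int\rho^{-1}d\Gamma_{t,x}\le\kappa$ almost everywhere. If $\lambda<\infty$, then $\rho^i_t\in\lambda_N^{-1}\N$, so $\rho\in\lambda^{-1}\N$ under $\Gamma$. Thus $\rho g(\rho)=f^\sharp(\rho)$ under $\Gamma$ for every $\lambda$. Now \eqref{eq:claim} follows from \eqref{eq:sharp} and from \eqref{eq:jensen} with $\varphi=f^\sharp$ and $k=\kappa$.

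\emph{Regime (I).} Along a further subsequence, the measures
\[
\E\Big[\frac1N\sum_i\int_0^T\delta_{(t,Y^i_t,\mu^i_t)}\,dt\ \Big|\ A_N\Big]
\]
converge on the compact set $\T_T\times[0,\infty]$. By \eqref{eq:XY}, the limit has the form $m\,dt\,dx\,\Theta_{t,x}(d\mu)$. Each nonempty cube contributes exactly $h^d$ to $\frac1N\sum_i1/\mu^i_t$. Therefore
\[
\frac1N\sum_i\frac{\psi(t,Y^i_t)}{\mu^i_t}\le\int\psi(t,x)\,dx+o(1)
\]
for continuous $\psi\ge0$, and $m\int\mu^{-1}d\Theta_{t,x}\le1$ almost everywhere.

By Lemma \ref{lem:loceq}, $\int g\,d\Gamma_{t,x}\ge\int\bar g\,d\Theta_{t,x}$ almost everywhere in $\{m>0\}$, for each test function $g$. Use countably many test functions which approximate the indicators of the half-lines $(s,\infty)$. Letting $s\to\infty$ shows that $\Theta_{t,x}(\{\infty\})=0$. It follows that the law of $\rho$ under $\Gamma_{t,x}$ stochastically dominates $\int\pi_\mu\,\Theta_{t,x}(d\mu)$. The two functions in \eqref{eq:claim} are nondecreasing and have a constant sign, so they satisfy
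\begin{equation}\label{eq:chain}
m\int g\,d\Gamma_{t,x}\ge m\int\frac{\av g(\mu)}\mu\,\Theta_{t,x}(d\mu)\ge\av g(m).
\end{equation}
The last inequality is \eqref{eq:jensen} with $k=1$ and $\varphi=\av g$, which is convex by Lemma \ref{lem:convex}.

\paragraph{Step 3} By the H\"older inequality and \eqref{eq:claim},
\[
|z|^r\le\Big(m\int\rho^a|\xi|^rd\Gamma_{t,x}\Big)\Big(m\int\rho^{-\alpha}d\Gamma_{t,x}\Big)^{r-1}\le M(m)^{r-1}\,m\int\rho^a|\xi|^rd\Gamma_{t,x}.
\]
Together with \eqref{eq:claim} for $\ell$, this gives $m\int L\,d\Gamma_{t,x}\ge\wL(x,m,z)$. So \eqref{eq:lsc} implies \eqref{eq:lower}.

Equality in \eqref{eq:lower} forces equality almost everywhere in \eqref{eq:claim} for $g=\ell(x,\cdot)$. In regime (II) with $\lambda=\infty$, the equality case of \eqref{eq:jensen} gives the law $\delta_{m/\kappa}$. In regime (I), it gives $\Theta_{t,x}=\delta_m$. The law of $\rho$ then dominates $\pi_m$ and gives the same finite mean to the increasing function $\ell(x,\cdot)$, so it equals $\pi_m$.
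\end{proof}

\section{Construction of nearly optimal controls}
\begin{proposition}\label{prop:upper}
$\limsup_NV_N\le V$.
\end{proposition}
By Lemma \ref{lem:smooth}, it is enough to prove that $\limsup V_N\le\cB(m,z)$ for a smooth pair $(m,z)\in\cK$ with $m>0$. We fix such a pair. In both regimes, the agents will stay close to independent reference particles, now denoted by $Y^i$, which start from $X^i_0$ and have the density $m(t)$. The terminal cost then converges to $\int u_T\,m(T)\,dx$.

\subsection{Strong noise}\label{sec:strong}
Let $b_N=(z+(\nu_N-\nu)Dm)/m$ and
\[
dY^i_t=b_N(t,Y^i_t)\,dt+\sqrt{2\nu_N}\,dW^i_t .
\]
Then $Y^i_t$ has the density $m(t)$. Let $\hat\rho^i_t$ be given by \eqref{eq:rho} with $Y$ in place of $X$. Given $Y^i_t=y$, it is the sum of $\eta(0)/\lambda_N$ and of $N-1$ independent terms. Each term is at most $\eta(0)/\lambda_N$ and is nonzero with probability $O(\eps^d)$. So all the moments of $\hat\rho^i_t$ are bounded. Its Laplace transform shows that its conditional law tends to $\pi_{m(t,y)}$, uniformly in $(t,y)$.

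If $\lambda=\infty$, we take $X^i=Y^i$, and $\E C_N\to\cB(m,z)$.

If $\lambda<\infty$, an agent should move faster when it has fewer neighbors. The desired velocity is
\[
w^i_t=\frac{z}{M(m)}(t,Y^i_t)\;(\hat\rho^i_t)^{-\alpha}.
\]
It is bounded because $\hat\rho^i_t\ge\eta(0)/\lambda_N$. Let $e^i_t=w^i_t-b_N(t,Y^i_t)$. With $\tau$ as in \eqref{eq:scales}, let $\bar e^i_n$ be the average of $e^i$ on $[(n-1)\tau,n\tau]$, and $\bar e^i_0=0$. We use the adapted control
\[
\xi^i_t=w^i_t-\bar e^i_n,\qquad n\tau\le t<(n+1)\tau .
\]
For such $t$,
\[
X^i_t-Y^i_t=\int_{n\tau}^te^i_s\,ds+((n+1)\tau-t)\,\bar e^i_n ,
\]
so that $|X^i_t-Y^i_t|\le C\tau$.

We claim that $\sup_n\E|\bar e^i_n|^2\to0$. Fix $\delta>0$ and times $s,t$ with $\delta\tau\le t-s\le\tau$, and condition on the whole path $Y^i$. The other particles are independent. One of them is within range of $Y^i$ at time $s$ with probability $O(\eps^d)$. Its drift during $[s,t]$ moves it by $O(\tau)=o(\eps)$. So it is within range again at time $t$ only if its Gaussian increment falls in a given ball of radius $C\eps$. The probability that it is within range at both times is thus at most
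\[
C\eps^d\big(\eps^2/(\nu_N\delta\tau)\big)^{d/2}=o(1/N).
\]
Consequently, the conditional Laplace transform of $(\hat\rho^i_s,\hat\rho^i_t)$ factorizes up to $o(1)$. The conditional law of this pair is asymptotically $\pi_{m(s,Y^i_s)}\otimes\pi_{m(t,Y^i_t)}$, uniformly in $s$, $t$ and the path. Since $\int\rho^{-\alpha}d\pi_m=M(m)/m$ and $b_N\to z/m$, we get $\E[e^i_s\cdot e^i_t]\to0$ uniformly. The pairs of times with $|t-s|<\delta\tau$ contribute $O(\delta)$ to $\E|\bar e^i_n|^2$, and the claim follows.

Finally, $\rho^i_t$ is at most the density computed from the $Y^j_t$ with the kernel $\eta((|y|-C\tau/\eps)^+)$. This kernel tends to $\eta$ in $L^1$. So this upper bound has bounded moments, and it differs from $\hat\rho^i_t$ by $o(1)$ in $L^1(\PP)$. As $L$ is continuous and nondecreasing in $\rho$,
\[
\limsup\E C_N\le\int_{\T_T}m\int L\Big(x,\rho,\frac{z}{M(m)\rho^\alpha}\Big)\pi_m(d\rho)\,dxdt+\int u_T\,m(T)\,dx .
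\]
Since $a-\alpha r=-\alpha$, the right side is $\cB(m,z)$.

\subsection{Weak noise}
Here $\nu=0$. We first move the agents in groups, all with the velocity $b=z/m$. For $0<k<\kappa$, set
\[
L_k(x,m,z)=m\,L\big(x,\rho_k(m),z/m\big),\qquad
\rho_k(m)=\begin{cases}m/k&\text{if }\lambda=\infty,\\ (\lfloor\lambda m/k\rfloor+1)/\lambda&\text{if }\lambda<\infty.\end{cases}
\]

\begin{lemma}\label{lem:groups}
For every smooth $(m,z)\in\cK$ with $m>0$ and every $k<\kappa$,
\[
\limsup_NV_N\le\int_{\T_T}L_k(x,m,z)\,dxdt+\int u_T\,m(T)\,dx .
\]
\end{lemma}
\begin{proof}
\textbf{Step 1.} Let $r_B$ be the radius of $B$. Take an optimal family of points in a large cube, repeat it periodically with corridors of width $r_B$, and dilate it slightly. By \eqref{eq:kappa}, we obtain a $\Lambda\mathbb Z^d$-periodic set with $J\ge k\Lambda^d$ points per period and mutual distances at least $(1+3\theta)r_B$, for some $\theta>0$. We may replace $\Lambda$ by any multiple without changing $\theta$. Constants may depend on $\Lambda$ until the last sentence of the proof.

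Partition $\T^d$ into cubes of side $h=1/\lfloor1/(\Lambda\eps)\rfloor$, and scale the periodic set by $h/\Lambda\ge\eps$. Each cube then contains $J$ points, which we call sites.

Let $\dot Y^i=b(t,Y^i)$ and $\tau=\eps^{1/3}$. At each time $n\tau$, share the $N_Q$ indices $i$ with $Y^i_{n\tau}\in Q$ among the sites of $Q$, by a fixed rule, so that no site receives more than $\lceil N_Q/J\rceil$ of them. For $n\tau\le t<(n+1)\tau$, let $S^i_t$ be the site of $i$ transported by the flow of $b$ from $n\tau$ to $t$. Since $b$ is Lipschitz, $S^i-Y^i$ and its time derivative are $O(\eps)$. For large $N$, distinct transported sites stay at distance at least $(1+2\theta)r_B\eps$.

Let $\chi(t)=\min(1,\eps^{-2/3}\operatorname{dist}(t,\tau\N))$, and define
\[
dU^i_t=-\eps^{-1}U^i_t\,dt+\sqrt{2\nu_N}\,dW^i_t,\quad U^i_0=0,\qquad X^i=Y^i+\chi\,(S^i-Y^i)+U^i .
\]
This is the solution of \eqref{eq:sde} for the control
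\[
\xi^i=b(t,Y^i)+\frac d{dt}\big[\chi\,(S^i-Y^i)\big]-\frac{U^i}\eps .
\]
The middle term is $O(\eps^{1/3})$. The coordinates of $U^i_t/\eps$ are centered Gaussian variables with variance at most $\nu_N/\eps\to0$. So $\xi^i_t-b(t,Y^i_t)\to0$ in every $L^p(\PP)$, uniformly in time.

\paragraph{Step 2} If $j\ne i$ is a neighbor of $i$, then $Y^j_t+U^j_t$ is within distance $C\eps$ of $Y^i_t+U^i_t$. Given $Y^i$ and all the $U^j$, these events are independent and have probability $O(\eps^d)$. Hence all the moments of $\rho^i_t$ are bounded. For the same reason, the expected number of neighbors $j\ne i$ with $|U^j_t|>\theta r_B\eps$ is $o(\lambda_N)$. If $\chi(t)=1$ and $|U^i_t|\le\theta r_B\eps$, all the remaining neighbors have the same site as $i$. Therefore, when $\chi(t)=1$,
\[
\rho^i_t\le\lambda_N^{-1}\big\lceil N_Q/(k\Lambda^d)\big\rceil+o(1)\quad\text{in probability},
\]
where $Q$ contains $Y^i_{n\tau}$. The other times have measure $O(\eps^{1/3})$, and contribute $o(1)$ to the cost by the moment bounds.

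Given $Y^i$, the variable $N_Q-1$ is binomial with mean $\lambda_N\Lambda^d(m(t,Y^i_t)+o(1))$. If $\lambda=\infty$, it follows that $\rho^i_t\le m(t,Y^i_t)/k+o(1)$ in probability, which proves the lemma. If $\lambda<\infty$, then $N_Q-1$ tends in law to a Poisson variable $\mathcal N$ with mean $\lambda\Lambda^dm$. The upper limit of the expected running cost is then at most
\[
\int_{\T_T}m\ \E\,L\Big(x,\frac1\lambda\Big\lceil\frac{1+\mathcal N}{k\Lambda^d}\Big\rceil,b\Big)\,dxdt .
\]
As $\Lambda\to\infty$, $(1+\mathcal N)/(k\Lambda^d)\to\lambda m/k$ in every $L^p$, and the lemma follows.
\end{proof}

If $\lambda=\infty$, then $L_k(x,m,z)\to\wL(x,m,z)$ uniformly on $\T_T$ as $k\to\kappa$, and Proposition \ref{prop:upper} is proved.

If $\lambda<\infty$, groups of two consecutive sizes must travel at different speeds, and we place them in alternating layers. Fix $k'<k<\kappa$. Let $\wL'$ and $M'$ be defined as $\wL$ and $M$, with $k'$ in place of $\kappa$. Fix an interior point $y_0=(t_0,x_0)$ of $\T_T$, and write $m(y_0)=(n+\vartheta)k'/\lambda$ with $n\in\N$, $0\le\vartheta<1$.

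If $n=0$, then $L_k=\wL'$ at $(x_0,m(y_0),z(y_0))$. If $n\ge1$, set
\[
E_j=(m_j,z_j)=\Big(\frac{jk'}\lambda,\ \frac{M'(jk'/\lambda)}{M'(m(y_0))}\,z(y_0)\Big),\qquad j=n,\,n+1 .
\]
Since $M'$ is affine on $[m_n,m_{n+1}]$, we have $(m,z)(y_0)=(1-\vartheta)E_n+\vartheta E_{n+1}$, and $\wL'(x_0,\cdot)$ is affine on the segment $[E_n,E_{n+1}]$. Moreover $\wL'(x_0,E_j)=m_jL(x_0,j/\lambda,z_j/m_j)$, and $\rho_k(m_j)\le j/\lambda$ because $k'<k$. Hence
\begin{equation}\label{eq:split}
(1-\vartheta)L_k(x_0,E_n)+\vartheta L_k(x_0,E_{n+1})\le\wL'\big(x_0,m(y_0),z(y_0)\big).
\end{equation}

Let $\delta>0$. We claim that in every small enough ball $O$ of $\R^{1+d}$ centered at $y_0$, there is a smooth, compactly supported, divergence free field $\mathcal W$ such that $(m,z)+\mathcal W$ has a positive first component and
\begin{equation}\label{eq:lam}
\int_OL_k\big(x,(m,z)+\mathcal W\big)\le\int_O\big(\wL'(x,m,z)+\delta\big).
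\end{equation}
The function $L_k$ is upper semicontinuous and locally bounded on $\{m>0\}$, so $\mathcal W=0$ works if $n=0$.

If $n\ge1$, let $w=E_{n+1}-E_n$, and choose a unit vector $e\in\R^{1+d}$ orthogonal to $w$. Take a smooth $1$-periodic function $\Psi$ such that $\Psi'$ has values in $[-\vartheta,1-\vartheta]$, and equals $-\vartheta$ and $1-\vartheta$ on fractions of the period close to $1-\vartheta$ and $\vartheta$. Take a cutoff $0\le\varphi\le1$, supported in $O$ and equal to $1$ on most of $O$. The field
\[
\mathcal W=\diver_y\Big(\sigma\,\varphi(y)\,\Psi\Big(\frac{e\cdot y}\sigma\Big)\,(w\otimes e-e\otimes w)\Big)=\varphi(y)\,\Psi'\Big(\frac{e\cdot y}\sigma\Big)\,w+O(\sigma)
\]
is divergence free by antisymmetry. If $O$ and then $\sigma$ are small, $(m,z)+\mathcal W$ stays close to the segment $[E_n,E_{n+1}]$. It is close to $E_n$ and to $E_{n+1}$ on fractions of $O$ close to $1-\vartheta$ and $\vartheta$. So \eqref{eq:lam} follows from \eqref{eq:split}.

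By the Vitali covering theorem, finitely many disjoint such balls cover $\T_T$ up to a set of measure $\delta$. Adding the corresponding fields to $(m,z)$ gives a smooth pair in $\cK$, with positive density and the same terminal value. Lemma \ref{lem:groups} for this pair yields
\[
\limsup_NV_N\le\int_{\T_T}\wL'(x,m,z)\,dxdt+\int u_T\,m(T)\,dx+C\delta ,
\]
with $C$ independent of $\delta$. Letting $\delta\to0$ and then $k'\to\kappa$ completes the proof of Proposition \ref{prop:upper}.\qed

\section{Convergence to the mean field problem}
\begin{theorem}\label{th:main}
Assume (H1)--(H5), and let $\pi_m$ be given by \eqref{eq:table}. Then the infimum in \eqref{eq:V} is attained, and
\[
\lim_{N\to\infty}V_N=V .
\]
Outside the piecewise affine case, the minimizer $(m^*,z^*)$ is unique, and the following holds for every sequence of controls with $\E C_N-V_N\to0$. For all bounded continuous $\phi:\T_T\times(0,\infty)\to\R$ and all continuous $\psi:\T_T\to\R^d$,
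\begin{align*}
\frac1N\sum_i\int_0^T\phi(t,X^i_t,\rho^i_t)\,dt&\longrightarrow\int_{\T_T}m^*\int\phi(t,x,\rho)\,\pi_{m^*}(d\rho)\,dxdt,\\
\frac1N\sum_i\int_0^T\psi(t,X^i_t)\cdot\xi^i_t\,dt&\longrightarrow\int_{\T_T}\psi\cdot z^*\,dxdt
\end{align*}
in probability.
\end{theorem}
\begin{proof}
By Proposition \ref{prop:upper}, controls with $\E C_N-V_N\to0$ have bounded cost. Apply Proposition \ref{prop:lower}, with $A_N$ the whole space, along a subsequence which realizes $\liminf V_N$. We obtain $(m,z)\in\cK$ with
\[
V\le\cB(m,z)\le\liminf V_N\le\limsup V_N\le V .
\]
This proves the first assertion. Uniqueness was noted after Lemma \ref{lem:convex}.

Let $Z_N$ be one of the two random variables in the statement, and let $Z$ be its claimed limit. Suppose that convergence fails. After changing the sign of $\phi$ or $\psi$ if necessary, the events $A_N=\{Z_N>Z+\delta\}$ have probability bounded below along a subsequence, for some $\delta>0$. We may assume that $\PP(A_N^c)$ converges. Then
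\[
\liminf\E\big[(C_N-V)1_{A_N^c}\big]\ge0 .
\]
This follows from Proposition \ref{prop:lower} if the limit of $\PP(A^c_N)$ is positive, and from $C_N\ge\min u_T$ otherwise. Since $\E C_N\to V$, we deduce that $\limsup\E[C_N|A_N]\le V$. Proposition \ref{prop:lower} for $A_N$ now gives $(m,z)=(m^*,z^*)$, with equality in \eqref{eq:lower}. Its last assertion and the uniform integrability of $\xi$ show that $\E[Z_N|A_N]\to Z$ along a subsequence. This contradicts the definition of $A_N$.
\end{proof}

\begin{theorem}\label{th:valid}
Assume (H1)--(H4), without the condition on $\lambda_N$.
\begin{enumerate}
\item In regime (I), $V_N\to V^{\rm loc}$ if and only if $N\eps^d\to\infty$. In that case, under the conditions of Remark \ref{rem:AL}, the limits in Theorem \ref{th:main} are $m^*=m$ and $z^*=mH_p(x,m,Du)$, where $(u,m)$ is the weak solution of \eqref{eq:pde}.
\item In regime (II), if $N\eps^d\to\infty$, then $V_N$ converges to the value of the first order problem with Hamiltonian
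\[
H\Big(x,\frac m{2^d\Delta_d},p\Big).
\]
This value is strictly smaller than $V^{\rm loc}$, for all data.
\end{enumerate}
\end{theorem}
\begin{proof}
1. If $\lambda_N\to\infty$, apply Theorem \ref{th:main} and the result of \cite{AL1} recalled after \eqref{eq:V}. Otherwise, $\lambda_N\to\lambda<\infty$ along a subsequence. If $\lambda=0$, then $V_N\to\infty$ along it, by (H2) and $\rho^i_t\ge\eta(0)/\lambda_N$. If $\lambda>0$, Lemma \ref{lem:convex} gives $M(m)\le m^{1-\alpha}$ and $F(x,m)>m\ell(x,m)$ for $m>0$. Evaluating both costs at the minimizer of \eqref{eq:V}, we get $V>V^{\rm loc}$.

2. Convergence follows from Theorem \ref{th:main}. The infimum $V^{\rm loc}$ with $\nu=0$ is attained, by Theorem \ref{th:main} applied in regime (I) with $\nu_N\to0$ and $\lambda=\infty$. Since $\kappa>1$ and $\ell(x,\cdot)$ is increasing, $L(x,m/\kappa,\xi)<L(x,m,\xi)$ for $m>0$. Evaluating both costs at the minimizer for $V^{\rm loc}$, we get $V<V^{\rm loc}$.
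\end{proof}

\begin{remark}
Let $N\eps^d\to\infty$. The computation of \S\,\ref{sec:strong} for $\lambda=\infty$ does not use (I). It shows that letting $N\to\infty$ for a smooth common feedback, and optimizing afterwards, gives $V^{\rm loc}$ at any noise level. By Theorem \ref{th:valid}, the limit and the optimization therefore commute in regime (I) and do not commute in regime (II). In the latter, Theorem \ref{th:main} shows that every nearly optimal strategy makes almost all the agents perceive the density $m^*/(2^d\Delta_d)$.
\end{remark}

\begin{remark}
We do not identify the limit when $\nu_N/\eps$ tends to a positive number, nor in the weak noise regime for kernels other than $1_B$. The lower bound for regime (II) does not use the size of the noise. So, if $\eta=1_B$, $\lambda=\infty$ and $\nu_N\to0$ at any speed, all the limit points of $V_N$ lie between the two values compared in the second part of Theorem \ref{th:valid}.
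\end{remark}

\end{document}
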